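\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dMAN}{\delta_{\mathrm{MAN}}}
\newcommand{\dBC}{\delta_{\mathrm{BC}}}
\newcommand{\dLB}{\delta_{\mathrm{LB}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Large Cache-Assisted Broadcast-Relay Networks:\\ The Optimal Delivery Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cache at a relay can create coded multicasting opportunities for the relay's own request, and it can support joint beamforming toward the users. We show that in a large network both gains are available in full at the same time. We consider one base station, $M$ full-duplex relays that each cache a fraction $\mu$ of every file, and $K$ users. We derive a closed-form lower bound on the normalized delivery time (NDT) and prove, for $M\geq5$, that it is achievable within a factor $1+5M^{-1/3}$, uniformly in $K$ and $\mu$. In particular, if $M\to\infty$ with $K/M\to\kappa$ and fixed $\mu>0$, the optimal NDT converges to $\max\{1,\kappa,(1-\mu)/\mu\}$. The bound is exactly tight in wide parameter ranges, including $\mu\leq1/(M+1)$ for every $K$. The tradeoff was previously characterized only for $K+M\leq4$. Our converse also shows that the Maddah-Ali--Niesen scheme is exactly optimal on the shared link among all placements, linear or not, that code each file separately, when there are at least as many files as receivers. Our main scheme sets aside a vanishing part of each cache for a polynomial code. With it the relays cancel, over the air, both the inter-user interference and the base station's multicast.
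\end{abstract}

\section{Introduction}

Caches near the edge of a wireless network shorten downloads in two ways. Caches at receivers let one coded packet serve several requests, and caches at transmitters let them beamform jointly. In a heterogeneous network, a relay node (RN) plays both roles. It fetches content from the donor base station (DeNB) while it helps to serve the user equipments (UEs). Kakar, Alameer, Chaaban, Sezgin and Paulraj \cite{Kakar} modeled this situation by a network with one DeNB, $M$ cache-equipped RNs and $K$ UEs. They asked for the minimum normalized delivery time (NDT) as a function of the fractional cache size $\mu$, and in particular whether the two caching gains are compatible.

Receiver caching was introduced by Maddah-Ali and Niesen (MAN) \cite{MAN}. With at least as many files as receivers, their scheme is optimal under \emph{uncoded} placement \cite{Wan,YuExact}. For coded placement, converse bounds that combine several demand vectors \cite{MAN,Ghasemi,YuTwo} determine the load within a factor of about $2$. For large libraries they are tight for up to five receivers, and on parts of the tradeoff curve otherwise \cite{YuTwo}. A recent account is given in \cite{Tuninetti}.

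Transmitter caching was introduced in \cite{MANIC}. Under intra-file coding, its NDT is known within a factor of $2$ \cite{Sengupta}. Networks with separate caches at both ends are understood within constant factors \cite{Naderializadeh,Hachem,Xu}. The schemes in this line of work combine zero-forcing and interference alignment on uncoded subfiles. In a square network with transmitter caches only, they remain bounded away from interference-free performance for every fixed $\mu<1$. For example, the scheme of \cite{Girgis} has NDT $2-\mu$.

For the broadcast-relay network, \cite{Kakar} gives a general lower bound, a one-shot scheme, and the optimal tradeoff for $K+M\leq4$. For larger networks, its bounds are within a factor $8/3$ when $\mu$ is at least about $1/2$. For smaller caches their ratio is unbounded. Imperfect channel state information (CSI) is considered in \cite{KakarCSI}.

In this paper, we determine the tradeoff asymptotically, uniformly in the number of UEs and the cache size. Our contributions are the following.
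\begin{itemize}
\item In Section \ref{sec:conv}, we prove a lower bound that holds for arbitrary intra-file coded placement. Its core is an entropy inequality over shifted demands, which also settles the shared-link problem for such placements.
\item In Section \ref{sec:neut}, we give a \emph{coded neutralization} scheme. An additional cache fraction $1/(M+1-J)$ lets the RNs serve $J$ UEs free of interference while the DeNB multicasts at full rate.
\item In Section \ref{sec:align}, we give an alignment scheme that needs no additional cache. It is exactly optimal when the DeNB is the bottleneck by a sufficient margin.
\item In the Appendix, we show that the better of the two schemes is always within a factor $1+5M^{-1/3}$ of the lower bound.
\end{itemize}

Both schemes signal on monomials of the channel coefficients, and the second builds on the X-network alignment of Cadambe and Jafar \cite{CJ}. The idea of computing with the integer coefficients of such polynomials, treating the channel gains as formal variables, comes from compute-and-forward \cite{NW}, aligned network diagonalization \cite{Shomorony} and cooperation alignment \cite{Ntranos}. We apply it in the placement phase, to each file separately and before the demands are known.

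\textbf{Notation:} We write $[a:b]=\{a,\ldots,b\}$, $[b]=[1:b]$, $(x)^+=\max\{x,0\}$ and $W_{\mathcal A}=(W_n)_{n\in\mathcal A}$. Logarithms are binary, and $\mathbb Z[\mathrm i]$ denotes the Gaussian integers.

\section{System Model and Latency Metric}

We use the model of \cite{Kakar}. The DeNB holds a library $W=(W_1,\ldots,W_N)$ of $N\geq K+M$ independent uniform files of $L$ bits each, where $K,M\geq1$. UE$_k$ requests $W_{d_k}$ and RN$_m$ requests $W_{d_{K+m}}$. In slot $t$, the DeNB sends $x_s[t]$ and RN$_m$ sends $x_{r,m}[t]$. The received signals are
\begin{align}
y_{u,k}[t]&=g_k[t]x_s[t]+\sum_{m=1}^Mh_{km}[t]x_{r,m}[t]+z_{u,k}[t],\\
y_{r,m}[t]&=f_m[t]x_s[t]+z_{r,m}[t].
\end{align}
The noise is i.i.d.\ $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d.\ across links and slots. Their distribution has a density on $\mathbb C$ and satisfies $\mathbb E\big|\log|f_1[1]|\big|<\infty$. All nodes know the current and past coefficients. We write $\mathbf h_k=(h_{k1},\ldots,h_{kM})$.

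\begin{definition}[Placement phase]
Before the demands and channels are known, RN$_m$ stores $S_m=(S_{m,1},\ldots,S_{m,N})$. Here $S_{m,n}$ is an arbitrary function of $W_n$ with $H(S_{m,n})\leq\mu L$.
\end{definition}

Thus any coding within a file is allowed, and coding across files is not.

\begin{definition}[Delivery phase]
All nodes learn the demand vector $\mathbf d$, and delivery takes $T$ slots. Besides $\mathbf d$ and the CSI, $x_s[t]$ may depend on $W$, and $x_{r,m}[t]$ may depend on $S_m$ and $y_{r,m}[1],\ldots,y_{r,m}[t-1]$. Each transmitter has average power at most $P$. Each UE decodes from its output and the CSI, and each RN also uses its cache. For fixed $P$, a sequence of policies is \emph{feasible} if its error probability, maximized over demands and receivers, vanishes as $L\to\infty$.
\end{definition}

\begin{definition}[NDT \cite{Sengupta}]
The minimum NDT $\delta^\star(\mu)$ is the infimum, over feasible policies, of
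\begin{equation}
\limsup_{P\to\infty}\ \limsup_{L\to\infty}\ \frac{T\log P}{L}.
\end{equation}
\end{definition}

We take $T$ to be deterministic. If $T$ is a stopping time of the channel process and the NDT is defined through $\mathbb E[T]$, all results remain valid, because Lemma \ref{lem:prelog} below then holds with $\mathbb E[T]$ by Wald's identity.

\section{Main Results}

Let $\dMAN(\mu)$ be the piecewise linear function through the points $\big(\frac\tau M,\frac{M-\tau}{1+\tau}\big)$, $\tau\in[0:M]$. This is the load of the MAN scheme for $M$ receivers. It is convex and decreasing. The line through the points $\tau=j-1$ and $\tau=j$ is
\begin{equation}\label{eq:lines}
\rho_j(\mu)=\frac{j(2M-j+1)-\mu M(M+1)}{j(j+1)},
\end{equation}
so $\dMAN=\max_{j\in[M]}\rho_j$. We define the \emph{broadcast load}
\begin{equation}
\dBC(\mu)=\dMAN(\mu)+K(1-\mu M)^+,
\end{equation}
which adds the parts of the UE files that do not fit into the RN caches.

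\begin{theorem}[Lower bound]\label{th:lb}
For all $K$, $M$ and $\mu\in[0,1]$,
\begin{equation}
\delta^\star(\mu)\geq\dLB(\mu)\triangleq\max\Big\{1,\ \dBC(\mu),\ \frac{K+\dMAN(\mu)}{M+1}\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:conv}. The main step gives RN$_m$ the files $W_1,\ldots,W_{m-1}$ and lets it decode $W_m,W_{m+1},\ldots$ from successive deliveries. When the resulting inequalities are summed over $m$, the chain rule charges each delivery once per round, instead of once per RN.
\end{proof}

The same step applies to the shared link of \cite{MAN}, which corresponds to $K=0$.

\begin{corollary}[Shared link]\label{cor:link}
Consider an error-free shared link with $M$ receivers and $N\geq M$ files. Suppose each receiver stores an arbitrary function of each file, of entropy at most $\mu L$. Then the minimum worst-case load is exactly $\dMAN(\mu)$. The same holds if the library is divided into at least $M$ groups of $b$ files and each receiver stores an arbitrary function of each group, of entropy at most $\mu bL$.
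\end{corollary}
\begin{proof}
Achievability is due to \cite{MAN}. For the converse, apply Lemma \ref{lem:shift} below with $O=W_{[M+1:N]}$ and with $Y_i$ the message sent when receiver $m$ requests file $m+i-1$ (modulo $M$). For the second claim, regard each group as one file and concatenate $b$ deliveries.
\end{proof}

For unrestricted placement and large $N$, the lines $\rho_j$ were established in \cite{YuTwo} for $j=1$ and for $j$ at least about $M/2$. Corollary \ref{cor:link} gives all of them for the placements considered here.

We next state the two achievability results.

\begin{theorem}[Coded neutralization]\label{th:neut}
Let $J\in[\min\{K,M\}]$ and $\mu>\frac1{M+1-J}$. Then
\begin{equation}
\delta^\star(\mu)\leq\max\Big\{\frac KJ,\ \dMAN\Big(\mu-\frac1{M+1-J}\Big)\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:neut}. The RN signals that vanish at $J-1$ UEs form a code of length $M$ and dimension $M+1-J$. Each RN stores one coordinate of this code, with the channel gains left as formal variables. The same stored content cancels the multicast of the DeNB.
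\end{proof}

\begin{theorem}[Alignment]\label{th:align}
For $M\geq5$ and all $K$ and $\mu\in[0,1]$,
\begin{equation}
\delta^\star(\mu)\leq\max\big\{\dBC(\mu),\ (K+M+5)\min\{\mu,1/M\}\big\}.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:align}. X-network alignment leaves the DeNB with unused signal dimensions. We fill them with multicast packets whose interference is aligned by pairs of RNs.
\end{proof}

Together these give our main result.

\begin{theorem}[Optimal NDT tradeoff]\label{th:main}
For $M\geq5$, all $K\geq1$ and all $\mu\in[0,1]$,
\begin{equation}\label{eq:main}
\dLB(\mu)\ \leq\ \delta^\star(\mu)\ \leq\ \big(1+5M^{-1/3}\big)\,\dLB(\mu).
\end{equation}
Moreover, the lower bound is exact in the following cases.
\begin{enumerate}
\item[(a)] If $\mu\leq\frac1{M+1}$, then $\delta^\star(\mu)=K+M-\mu M\big(K+\frac{M+1}2\big)$.
\item[(b)] If $\mu\geq\frac1M$ and $K\leq M(\dMAN(\mu)-1)-5$, then $\delta^\star(\mu)=\dMAN(\mu)$.
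\item[(c)] If $K<M$ and $\mu\geq\frac12+\frac1{M+1-K}$, then $\delta^\star(\mu)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bound in \eqref{eq:main} is proved in the Appendix. In case (a), we have $1-\mu M\geq\mu$, so
\[
\dBC(\mu)=(K+M)(1-\mu M)+\mu\tbinom M2\geq(K+M+5)\mu.
\]
Theorems \ref{th:lb} and \ref{th:align} then give $\delta^\star=\dBC$, which is the stated value. In case (b), $\dBC=\dMAN\geq(K+M+5)/M$, and the same two theorems apply. In case (c), use Theorem \ref{th:neut} with $J=K$ and note that $\dMAN(1/2)\leq1$.
\end{proof}

\begin{corollary}[Large networks]\label{cor:limit}
Fix $\mu\in(0,1]$ and let $M\to\infty$ with $K/M\to\kappa\in[0,\infty)$. Then
\begin{equation}\label{eq:limit}
\delta^\star(\mu)\to\max\Big\{1,\ \kappa,\ \frac{1-\mu}\mu\Big\}.
\end{equation}
\end{corollary}
\begin{proof}
The function $1+\dMAN$ interpolates the convex decreasing function $(M+1)/(1+\tau)$ at the integers. Hence, for $\mu>0$,
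\begin{equation}\label{eq:sandwich}
\frac{M+1}{\mu M+1}\leq1+\dMAN(\mu)\leq\frac{M+1}{\mu M}.
\end{equation}
So $\dLB(\mu)$ tends to the right side of \eqref{eq:limit}, and \eqref{eq:main} applies.
\end{proof}

\begin{remark}[Compatibility of the two gains]
In \eqref{eq:limit}, $\max\{1,\kappa\}$ is the time the UEs would need if every RN held the whole library. The term $(1-\mu)/\mu$ is the time the RNs would need if there were no UEs. Asymptotically, doing both tasks takes no longer than the slower one. In comparison, the one-shot NDT of \cite{Kakar}, recalled in \eqref{eq:os} below, tends to $\max\{1,\kappa/\mu,(1-\mu)/\mu\}$. For $\kappa=1$ and $\mu=1/2$ this is $2$, and the optimum is $1$. For $\kappa=9$ and $\mu=1/10$ it is $90$, and the optimum is $9$.
\end{remark}

Theorem \ref{th:lb} also shows that the one-shot scheme is optimal when there are few UEs.

\begin{corollary}[One-shot optimality]
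If $M\geq2K+1$, then $\delta^\star(\mu)=\max\{1,\dBC(\mu)\}$ whenever $\mu M$ is an integer. If $M$ is also odd, this holds for all $\mu\in[0,1]$.
\end{corollary}
\begin{proof}
By \cite[Theorem 2]{Kakar}, for integer $\tau=\mu M$ the NDT
\begin{equation}\label{eq:os}
\max\Big\{\dMAN(\mu),\ \frac{K+\dMAN(\mu)\mathbf 1_{K>\tau}}{\min\{K,1+\tau\}}\Big\}
\end{equation}
is achievable, and so is the lower convex envelope of these points. For $\tau=0$ and for $\tau\geq K$, \eqref{eq:os} equals $\max\{1,\dBC\}$. For $1\leq\tau<K$,
\[
\tau\dMAN(\mu)=\frac{M-1}2+\frac{(\tau-1)(M-2\tau-1)}{2(\tau+1)}\geq K,
\]
so \eqref{eq:os} equals $\dMAN(\mu)$. Theorem \ref{th:lb} gives the converse. For odd $M$, $\dMAN$ takes the value $1$ at the integer $\tau=(M-1)/2$, so $\max\{1,\dBC\}$ is linear between consecutive multiples of $1/M$.
\end{proof}

\section{Lower Bound (Converse) on the NDT}\label{sec:conv}

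In this section, we prove Theorem \ref{th:lb}. We begin with an inequality that does not involve the channel.

\begin{lemma}[Shifted demands]\label{lem:shift}
Let $W_1,\ldots,W_M,O$ be independent and finite-valued, with $H(W_n)=L$. Let $S_1,\ldots,S_M$ be functions of them with
\begin{equation}\label{eq:profile}
H(S_m|W_{[m-1]},O)\leq(M-m+1)\mu L.
\end{equation}
Let $Y_1,\ldots,Y_M$ be conditionally independent given $(W_{[M]},O)$, and suppose that $H(W_{m+i-1}|Y_i,S_m)\leq\eta$ whenever $m+i-1\leq M$. Then
\begin{equation}
R\triangleq\max_{i\in[M]}I(W_{[M]};Y_i|O)\geq\dMAN(\mu)L-M\eta.
\end{equation}
\end{lemma}
\begin{proof}
All terms in this proof are conditioned on $O$. Fix $j\in[M]$. For a given $m$ and $0\leq i\leq\min\{j,M-m+1\}$, put
\[
a_{m,i}=H(S_m|Y_{[i]},W_{[m+i-1]}).
\]
For $i\geq1$ and $n=m+i-1$,
\begin{align}
a_{m,i-1}&\stackrel{(a)}\geq H(S_m|Y_{[i]},W_{[n-1]})\nonumber\\
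&=a_{m,i}+I(S_m;W_n|Y_{[i]},W_{[n-1]})\nonumber\\
&\stackrel{(b)}\geq a_{m,i}+H(W_n|Y_{[i]},W_{[n-1]})-\eta.\label{eq:step}
\end{align}
Step (a) adds $Y_i$ to the conditioning, and step (b) uses $H(W_n|Y_i,S_m)\leq\eta$. We sum \eqref{eq:step} over $i$ and $m$. For fixed $i$, the index $n$ runs through $[i:M]$ as $m$ runs through $[M-i+1]$. Since $a_{m,i}\geq0$,
\begin{align}
\sum_{m=1}^Ma_{m,0}+jM\eta&\geq\sum_{i=1}^j\sum_{n=i}^MH(W_n|Y_{[i]},W_{[n-1]})\nonumber\\
&\stackrel{(c)}=\sum_{i=1}^j\Big[(M-i+1)L-I(W_{[i:M]};Y_{[i]}|W_{[i-1]})\Big]\nonumber\\
&\stackrel{(d)}\geq\sum_{i=1}^j\big[(M-i+1)L-iR\big]\nonumber\\
&=\frac{j(2M-j+1)}2L-\frac{j(j+1)}2R.
\end{align}
Step (c) is the chain rule together with the independence of the files. For step (d), the mutual information is at most $I(W_{[M]};Y_{[i]})$, and this is at most $iR$ by conditional independence.

By \eqref{eq:profile}, $\sum_ma_{m,0}\leq\mu LM(M+1)/2$. Hence $R\geq\rho_j(\mu)L-M\eta$. Maximizing over $j$ completes the proof.
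\end{proof}

For one delivery, let $\mathcal H$ denote all channel coefficients. Let $Y$ consist of $\mathcal H$ and all RN outputs, and let $U$ consist of all UE outputs.

\begin{lemma}\label{lem:prelog}
There is a constant $c$, independent of $P\geq1$, $L$ and the policy, such that
\begin{align}
I(W;Y)&\leq T(\log P+c),\label{eq:p1}\\
I(W;y_{u,1}^T,\mathcal H)&\leq T(\log P+c),\label{eq:p2}\\
I(W;Y,U)&\leq(M+1)T(\log P+c),\label{eq:p3}\\
I(W;U|Y,S_{[M]})&\leq cT.\label{eq:p4}
\end{align}
\end{lemma}
\begin{proof}
Write the outputs of a set of receivers as $\mathbf y[t]=\mathbf G[t]\mathbf x[t]+\mathbf z[t]$, where $\mathbf x[t]$ collects the $M+1$ inputs and $\mathbf G[t]$ has rank at most $s$. The noise $\mathbf z[t]$ is independent of $(W,\mathcal H,\mathbf x[t])$ and the past outputs. With $\mathbf Q_t=\mathbb E[\mathbf x[t]\mathbf x[t]^*|\mathcal H]$, the Gaussian maximum entropy bound gives
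\begin{align*}
I(W;\mathbf y^T|\mathcal H)&\leq\sum_t\mathbb E\log\det\big(\mathbf I+\mathbf G[t]\mathbf Q_t\mathbf G[t]^*\big)\\
&\leq s\sum_t\mathbb E\big[\log(1+\|\mathbf G[t]\|_F^2)+\log(1+\tr\mathbf Q_t)\big].
\end{align*}
The first expectation is a finite constant. By Jensen's inequality, the second terms sum to at most $T\log(1+(M+1)P)$. Taking $s=1$ gives \eqref{eq:p1} and \eqref{eq:p2}, and taking $s=M+1$ gives \eqref{eq:p3}.

For \eqref{eq:p4}, note that $(Y,S_{[M]})$ determines all RN inputs. Subtracting their contribution and $(g_k/f_1)y_{r,1}$ from $y_{u,k}$ leaves $z_{u,k}-(g_k/f_1)z_{r,1}$. If $W$ is also given, the remaining uncertainty is $z_{u,k}$. The mutual information is therefore at most $KT\,\mathbb E\log(1+|g_1/f_1|^2)$, and this expectation is finite.
\end{proof}

We now prove the theorem. Run the delivery $M$ times on the same library and caches, with independent channels and noise. In run $i$, RN$_m$ requests $W_{m+i-1}$, with the index reduced modulo $M$ into $[M]$, and UE$_k$ requests $W_{M+k}$. Let $Y_i$ be the variable $Y$ of run $i$, and let $O=W_{[M+1:N]}$.

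Given $W_{[m-1]}$ and $O$, only the components $S_{m,m},\ldots,S_{m,M}$ of $S_m$ are unknown, so \eqref{eq:profile} holds. Fano's inequality gives $\eta=o(L)$. By Lemma \ref{lem:shift}, one of the runs satisfies
\begin{equation}\label{eq:b1}
I(W;Y)\geq I(W_{[M]};Y|O)\geq\dMAN(\mu)L-o(L).
\end{equation}
The UE files are part of $O$ and can be decoded from $(Y,U)$. Hence, in the same run,
\begin{equation}\label{eq:b2}
I(W;Y,U)=I(O;Y,U)+I(W_{[M]};Y,U|O)\geq\big(K+\dMAN(\mu)\big)L-o(L).
\end{equation}

For $\mu<1/M$ we need one more bound. Consider run $1$ and let $O'=W_{[K+M+1:N]}$. We apply the chain rule in the order $S_1,W_1,\ldots,S_M,W_M,W_{[M+1:M+K]}$ and obtain
\begin{align*}
H(W_{[K+M]}|Y,O')&\leq\sum_{m=1}^M\big[H(S_m|W_{[m-1]},O')+H(W_m|Y,S_m)\big]+H(W_{[M+1:M+K]}|Y,S_{[M]})\\
&\leq\sum_{m=1}^M(K+M-m+1)\mu L+cT+o(L),
\end{align*}
where we used Fano's inequality and \eqref{eq:p4}. Since $\dMAN=\rho_1$ on $[0,1/M]$, it follows that
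\begin{equation}\label{eq:b3}
I(W;Y)+cT\geq\Big(K+M-\mu M\Big(K+\frac{M+1}2\Big)\Big)L-o(L)=\dBC(\mu)L-o(L).
\end{equation}

We now divide by $L$ and let first $L$ and then $P$ tend to infinity. Combining \eqref{eq:p1} with \eqref{eq:b1} for $\mu\geq1/M$, and with \eqref{eq:b3} for $\mu<1/M$, gives $\delta^\star\geq\dBC$. Combining \eqref{eq:p3} with \eqref{eq:b2} gives $(M+1)\delta^\star\geq K+\dMAN$. Finally, \eqref{eq:p2} and Fano's inequality give $\delta^\star\geq1$. This proves Theorem \ref{th:lb}.

\section{Coded Neutralization: Simultaneous Multicasting and Zero-Forcing}\label{sec:neut}

We first describe the packets and the signaling that both schemes use. We then prove Theorem \ref{th:neut}.

\subsection{Packets and Signaling}

\subsubsection*{Subfiles}
The MAN placement with parameter $\mu$ is as follows. Let $\tau=\lfloor\mu M\rfloor$. A fraction $\tau+1-\mu M$ of each file $W_n$ is cut into equal subfiles $W_{n,\mathcal T}$, indexed by the sets $\mathcal T\subseteq[M]$ with $|\mathcal T|=\tau$. The rest is cut into equal subfiles with $|\mathcal T|=\tau+1$. RN$_m$ stores the subfiles with $m\in\mathcal T$, which make up a fraction $\mu$ of each file. We ignore rounding, which affects $O(1)$ bits per file.

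\subsubsection*{Codewords}
Fix a small $\epsilon>0$. Let $Q=\lfloor P^{(1-\epsilon)/2}\rfloor$ and $q=Q^2$. A \emph{symbol} is one of the $q$ Gaussian integers with real and imaginary parts in $[0:Q-1]$. By the Gilbert--Varshamov bound, once $q^\epsilon\geq2$ there are $q$-ary codes of every length with relative distance at least $3\epsilon$ and rate at least $1-4\epsilon$. We encode each subfile $W_{n,\mathcal T}$ into a codeword $\mathbf c_{n,\mathcal T}$ of such a code. A file then consists of $L'+O(1)$ symbols, where
\begin{equation}
L'=\frac{L}{(1-4\epsilon)\log q}.
\end{equation}

\subsubsection*{Packets}
For each $\mathcal S\subseteq[M]$ with $|\mathcal S|\in\{\tau+1,\tau+2\}$, the DeNB forms the packet
\begin{equation}\label{eq:packet}
\mathbf v_{\mathcal S}=\sum_{m\in\mathcal S}\mathbf c_{d_{K+m},\mathcal S\setminus\{m\}},
\end{equation}
where the addition is in $\mathbb Z[\mathrm i]$. Each RN in $\mathcal S$ knows all terms except its own, so it recovers a symbol of its own term from each packet symbol. The packets have total length $\dMAN(\mu)L'+O(1)$.

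\subsubsection*{Blocks}
Transmission takes place in blocks. The \emph{state} $\sigma$ of a slot consists of its channel coefficients and finitely many auxiliary complex \emph{weights}. The weights depend on the position of the slot in the block and are fixed in advance.

A \emph{block format} specifies a block length $D$ and, for each transmitter, a signal of the form $\gamma\sum_ac_a\varphi_a(\sigma)$. Here $\gamma=P^{\epsilon/4}$, the $\varphi_a$ are rational functions, and the $c_a$ are fixed integer combinations of a bounded number of symbols. The transmitter must know its $c_a$, and they do not change during the block. We say that a receiver \emph{resolves} the block if its noiseless output has the form
\begin{equation}\label{eq:resolve}
\gamma\sum_{a=1}^sc_a'\psi_a(\sigma),\qquad s\leq D,
\end{equation}
where $c'_a\in\mathbb Z[\mathrm i]$ and the $\psi_a$ are fixed rational functions that are linearly independent over $\mathbb C$.

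\begin{lemma}\label{lem:signal}
Suppose a delivery takes $\delta_0L'+O(1)$ slots and uses finitely many block formats, which apart from $\gamma$ do not depend on $P$ or $L$. Suppose that every symbol a receiver needs is determined by its cache, if it has one, and the coefficients $c'_a$ of one block that it resolves. Then the NDT $\delta_0/((1-\epsilon)(1-4\epsilon))$ is achievable.
\end{lemma}
\begin{proof}
Any $s$ linearly independent functions have an invertible evaluation matrix at some $s$ points. Hence the $D\times s$ matrix $\boldsymbol\Psi=[\psi_a(\sigma[t])]$ has a maximal minor that is a nonzero rational function of the $D$ states, and $\boldsymbol\Psi$ has full column rank for almost all states. By Fubini's theorem, we can fix the weights so that all these matrices have full column rank, and all $\varphi_a$ are finite, with probability one over the channels.

Each input has magnitude at most $\gamma Q\,\Gamma(\sigma)\leq P^{1/2-\epsilon/4}\,\Gamma(\sigma)$, where $\Gamma$ is almost surely finite and does not depend on $P$ or the data. All transmitters stay silent in a slot with $\Gamma(\sigma)>P^{\epsilon/4}$. This meets the power constraint and uses only current CSI.

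A receiver multiplies its $D$ outputs by $\gamma^{-1}$ times the pseudoinverse of $\boldsymbol\Psi$ and rounds to $\mathbb Z[\mathrm i]$. Call a block \emph{good} if it has no silenced slot and all filtered noise entries have magnitude below $1/2$. In a good block, all $c'_a$ are recovered correctly. Whether a block is good depends only on its channels and noise, so these events are independent across blocks. For large $P$, each has probability at least $1-\epsilon/2$.

Each block carries a bounded number of symbols. By Chebyshev's inequality, with probability tending to one as $L\to\infty$, at most a fraction $\epsilon$ of each needed codeword is wrong. The outer code corrects these errors. Finally, $\log q/\log P\to1-\epsilon$, which gives the stated NDT.
\end{proof}

Since $\epsilon$ is arbitrary, it remains to count slots in units of $L'$.

\subsection{Proof of Theorem \ref{th:neut}}

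Let $\nu=M+1-J$, and fix $\mu'$ with $0\leq\mu'<\mu-1/\nu$.

\subsubsection*{A polynomial code}
Let $\mathbf A=(\mathbf A',\mathbf A'')$ be a $(J-1)\times M$ matrix of $r=(J-1)M$ indeterminates, where $\mathbf A'$ is square and $\mathbf A''$ has $\nu$ columns. Fix a large integer $\Lambda$ and put $D=\nu\Lambda^r$. A \emph{chunk} is a list of $D$ Gaussian integers. We read it as a column vector $\mathbf w(\mathbf A)$ of $\nu$ polynomials, each of degree less than $\Lambda$ in every indeterminate. Define the vector of $M$ polynomials
\begin{equation}\label{eq:code}
\mathbf u[\mathbf w](\mathbf A)=\begin{pmatrix}-\adj(\mathbf A')\,\mathbf A''\,\mathbf w(\mathbf A)\\ \det(\mathbf A')\,\mathbf w(\mathbf A)\end{pmatrix}.
\end{equation}
For $J=1$ this means $\mathbf u[\mathbf w]=\mathbf w$. For $J=2$ and $M=3$, the three entries are $-A_2w_1-A_3w_2$, $A_1w_1$ and $A_1w_2$. The code has three properties.
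\begin{enumerate}
\item[(P1)] The identity $\mathbf A\,\mathbf u[\mathbf w](\mathbf A)=\mathbf 0$ holds, because $\mathbf A'\adj(\mathbf A')=\det(\mathbf A')\mathbf I$.
\item[(P2)] The map $\mathbf w\mapsto\mathbf u[\mathbf w]$ is linear with integer coefficients, and each entry $u_m[\mathbf w]$ has at most $(\Lambda+1)^r$ coefficients. Indeed, by Cramer's rule the multipliers in \eqref{eq:code} are minors of $\mathbf A$ up to sign, and these have degree at most one in each indeterminate.
\item[(P3)] Let $\mathbf b$ be a row of $M$ further indeterminates. Then $\mathbf b\,\mathbf u[\mathbf w](\mathbf A)$ is a combination of $D$ linearly independent polynomials in $(\mathbf A,\mathbf b)$, and its coefficients are the entries of the chunk. Indeed, the coefficient of $b_{J-1+i}$ is $\det(\mathbf A')w_i(\mathbf A)$, so the polynomial vanishes only if $\mathbf w=\mathbf 0$.
\end{enumerate}

\subsubsection*{RN cache placement}
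We use the MAN placement with parameter $\mu'$. In addition, we pad every codeword $\mathbf c_{n,\mathcal T}$ with zeros and cut it into chunks. For \emph{every} such chunk $\mathbf w$, whether or not $m\in\mathcal T$, RN$_m$ stores the coefficients of the single polynomial $u_m[\mathbf w]$. This content is computed from one file at a time, and it does not depend on the channels or the demands.

By (P2), each stored coefficient takes at most $Cq$ values, where $C$ does not depend on $P$. The additional storage per file is therefore at most
\begin{equation}
\Big(\frac{L'}D+O(1)\Big)(\Lambda+1)^r\log(Cq)=\frac L\nu\Big(1+\frac1\Lambda\Big)^r\frac{\log(Cq)}{(1-4\epsilon)\log q}+o(L)
\end{equation}
bits. For large $\Lambda$, small $\epsilon$, and large $P$ and $L$, this is below $(\mu-\mu')L$. The cache constraint is thus met.

\subsubsection*{Encoding at the DeNB and the RNs}
A block has $D$ slots. It carries one chunk $\mathbf w_k$ for each UE in a set $\mathcal J\subseteq[K]$ with $|\mathcal J|=J$, and one chunk $\mathbf w_0$ of a packet \eqref{eq:packet}. RN$_m$ has stored $u_m[\mathbf w_k]$ for $k\in\mathcal J$. The chunk $\mathbf w_0$ is a sum of codeword chunks, so by linearity RN$_m$ can also compute $u_m[\mathbf w_0]$.

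In each slot we form the following quantities from the current channel. For $k\in\mathcal J$, let $\mathbf A_k$ be the matrix with rows $\mathbf h_j$, $j\in\mathcal J\setminus\{k\}$. Fix $k_0\in\mathcal J$ and let
\[
\mathbf b_0=-\mathbf h_{k_0}/g_{k_0}.
\]
Let $\mathbf A_0$ be the matrix with rows $\mathbf h_j+g_j\mathbf b_0$, $j\in\mathcal J\setminus\{k_0\}$. The transmitted signals are
\begin{equation}
x_{r,m}=\gamma\sum_{k\in\mathcal J\cup\{0\}}u_m[\mathbf w_k](\mathbf A_k),\qquad
x_s=\gamma\,\mathbf b_0\,\mathbf u[\mathbf w_0](\mathbf A_0).
\end{equation}

\subsubsection*{Decoding at the RNs and the UEs}
For $j\in\mathcal J$, the noiseless output of UE$_j$ is
\begin{equation}
\gamma(\mathbf h_j+g_j\mathbf b_0)\,\mathbf u[\mathbf w_0](\mathbf A_0)+\gamma\sum_{k\in\mathcal J}\mathbf h_j\,\mathbf u[\mathbf w_k](\mathbf A_k).
\end{equation}
The row $\mathbf h_j+g_j\mathbf b_0$ is zero if $j=k_0$ and is a row of $\mathbf A_0$ otherwise. For $k\neq j$, $\mathbf h_j$ is a row of $\mathbf A_k$. By (P1), only the term $\gamma\,\mathbf h_j\mathbf u[\mathbf w_j](\mathbf A_j)$ remains. By (P3), UE$_j$ resolves the block and obtains $\mathbf w_j$. UEs outside $\mathcal J$ ignore the block.

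The noiseless output of RN$_m$ is $\gamma f_m\,\mathbf b_0\mathbf u[\mathbf w_0](\mathbf A_0)$. For fixed gains $g_j$ with $g_{k_0}\neq0$, the map from $(\mathbf h_j)_{j\in\mathcal J}$ to $(\mathbf A_0,\mathbf b_0)$ is a linear bijection. The $D$ polynomials in (P3) therefore remain linearly independent as functions of the state. Hence every RN resolves the block and obtains $\mathbf w_0$.

\subsubsection*{Delivery time}
Each UE needs $B=L'/D+O(1)$ chunks. We repeat the list $1,\ldots,K$ a total of $B$ times and cut it into groups of $J$ consecutive entries. Since $J\leq K$, each group consists of distinct UEs, so $\lceil KB/J\rceil$ blocks serve all UEs. The packets need $\dMAN(\mu')L'/D+O(1)$ blocks. Both schedules use the same blocks, and unused positions carry zero chunks. The number of slots is thus
\[
\max\{K/J,\ \dMAN(\mu')\}\,L'+O(1).
\]
We apply Lemma \ref{lem:signal}, let $\epsilon\to0$, and let $\mu'$ increase to $\mu-1/\nu$. This proves Theorem \ref{th:neut}.

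\section{NDT-Optimal Scheme for the Broadcast-Limited Regime: Alignment of Multicast Packets}\label{sec:align}

In this section, we prove Theorem \ref{th:align}. Let $M\geq5$ and $p=\min\{\mu,1/M\}$. All lengths below hold up to $O(1)$ symbols.

\subsubsection*{RN cache placement}
We use the MAN placement with parameter $\mu$ and nothing else. For each file requested by a UE, we divide every codeword $\mathbf c_{n,\mathcal T}$ with $\mathcal T\neq\emptyset$ equally among the RNs in $\mathcal T$. By symmetry, each RN is responsible for $pL'$ symbols for each UE. The remaining $(1-\mu M)^+L'$ symbols per UE are uncached and must come from the DeNB. Together with the packets, the DeNB has $\dBC(\mu)L'$ symbols to send.

Call a packet $\mathbf v_{\mathcal S}$ \emph{coded} if $|\mathcal S|\geq2$. For any two RNs $m,m'\in\mathcal S$, a coded packet is the sum of a part known to RN$_m$ and a part known to RN$_{m'}$. Indeed, RN$_m$ knows every term of \eqref{eq:packet} except its own, and RN$_{m'}$ knows that term.

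\subsubsection*{Encoding at the DeNB and the RNs}
Let $r=K(M+1)$. We use distinct weights $\xi_1,\ldots,\xi_K$, $\zeta_1,\ldots,\zeta_5$ and $a_1,\ldots,a_{\lceil M/2\rceil}$, and define $K+1$ vectors of length $r$.
\begin{itemize}
\item For $k\in[K]$, $\boldsymbol\theta_k$ lists the gains $g_j$ and $h_{jm}$ with $j\neq k$, followed by $M+1$ further weights.
\item The vector $\boldsymbol\theta_0$ lists the $KM$ quantities $\tilde h_{jm}=h_{jm}+g_ja_{\lceil m/2\rceil}$, followed by $K$ further weights.
\end{itemize}
A \emph{stream} is a polynomial in $r$ variables of degree less than $\Lambda$ in each. It carries $\Lambda^r$ symbols as its coefficients. A block has $D=(K+M+5)(\Lambda+1)^r$ slots and carries two kinds of streams.

First, for each $k\in[K]$, the DeNB sends a stream $w_{k,0}$ and each RN$_m$ sends a stream $w_{k,m}$.

Second, there are $M+5$ \emph{pair streams}. Fix a set $\mathcal E\subseteq[5]\times[\lfloor M/2\rfloor]$ with $|\mathcal E|=M+5$, which is possible because $M\geq5$. For $(e,i)\in\mathcal E$, the stream $v_{e,i}$ carries symbols of coded packets $\mathbf v_{\mathcal S}$ with $\{2i-1,2i\}\subseteq\mathcal S$. We can therefore write
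\[
v_{e,i}=v_e^{(2i-1)}+v_e^{(2i)},
\]
where RN$_m$ knows $v_e^{(m)}$. All $v_e^{(m)}$ not defined in this way are zero. The transmitted signals are
\begin{align}
x_s&=\gamma\sum_{k=1}^K\xi_kw_{k,0}(\boldsymbol\theta_k)+\gamma\sum_{(e,i)\in\mathcal E}\zeta_ea_iv_{e,i}(\boldsymbol\theta_0),\\
x_{r,m}&=\gamma\sum_{k=1}^K\xi_kw_{k,m}(\boldsymbol\theta_k)+\gamma\sum_{e=1}^5\zeta_ev_e^{(m)}(\boldsymbol\theta_0).
\end{align}

\subsubsection*{Decoding at the RNs and the UEs}
The noiseless output of UE$_j$ is
\begin{equation}\label{eq:ue}
\gamma\sum_{k=1}^K\xi_k\Big(g_jw_{k,0}(\boldsymbol\theta_k)+\sum_{m=1}^Mh_{jm}w_{k,m}(\boldsymbol\theta_k)\Big)+\gamma\sum_{e=1}^5\zeta_e\Big(\sum_{m=1}^M\tilde h_{jm}v_e^{(m)}(\boldsymbol\theta_0)\Big).
\end{equation}
For $k\neq j$, the gains $g_j$ and $h_{jm}$ are entries of $\boldsymbol\theta_k$, so the $k$-th bracket is a polynomial in $\boldsymbol\theta_k$ of degree at most $\Lambda$ in each variable. Likewise, each of the five brackets in the second sum is such a polynomial in $\boldsymbol\theta_0$. For $k=j$, the gains $g_j$ and $h_{jm}$ do not occur in $\boldsymbol\theta_j$, so the symbols of $w_{j,0},\ldots,w_{j,M}$ multiply distinct monomials. In total, \eqref{eq:ue} involves at most
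\[
\big((K-1)+5+(M+1)\big)(\Lambda+1)^r=D
\]
functions of the state, all with coefficients in $\mathbb Z[\mathrm i]$.

These functions are linearly independent. A linear relation among them splits according to the factors $\xi_k$ and $\zeta_e$, and each part is a relation among distinct monomials in algebraically independent quantities. Hence UE$_j$ resolves the block and obtains $w_{j,0},\ldots,w_{j,M}$.

RN$_m$ observes $f_mx_s$, which involves the $(K+M+5)\Lambda^r\leq D$ functions $f_m\xi_k\boldsymbol\theta_k^{\alpha}$ and $f_m\zeta_ea_i\boldsymbol\theta_0^{\alpha}$, where $\alpha\in[0:\Lambda-1]^r$. The entries of $\boldsymbol\theta_0$ and the weights $a_i$ can jointly take arbitrary values, so they are algebraically independent. These functions are therefore linearly independent as well. Hence every RN obtains all $w_{k,0}$ and all $v_{e,i}$.

\subsubsection*{Delivery time}
We send $pL'/\Lambda^r$ blocks, so the streams $w_{k,m}$ with $m\geq1$ deliver everything the RNs are responsible for. We use each of the $M!$ labelings of the RNs in equally many blocks. Each pair of RNs then has room for $(M+5)pL'/\binom M2$ symbols in its pair streams.

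Let $\beta L'$ be the total length of the coded packets. We divide each coded packet equally among the pairs in its index set. By symmetry, each pair is assigned $\beta L'/\binom M2$ symbols. The pair streams can thus carry $\min\{\beta,(M+5)p\}L'$ symbols in total. If $\mu\geq1/M$, then $\beta=\dBC(\mu)$. If $\mu<1/M$, then $\dBC(\mu)\geq\beta=\binom M2p\geq(M+5)p$, since $M\geq5$. In both cases the DeNB is left with
\[
\big(\dBC(\mu)-(M+5)p\big)^+L'
\]
symbols.

We divide them into $K$ equal shares. Share $k$ consists of the uncached symbols for UE$_k$ and a fraction $1/K$ of the remaining packet symbols. The streams $w_{k,0}$ reach UE$_k$ and all RNs, and they carry up to $pL'$ symbols of share $k$. The DeNB sends whatever is still left on its own, one symbol per slot, while the RNs are silent. These slots are blocks of length one that every receiver resolves. In units of $L'$, the total number of slots is
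\begin{equation}
(K+M+5)\,p\,\Big(1+\frac1\Lambda\Big)^r+\big(\dBC(\mu)-(K+M+5)p\big)^+.
\end{equation}
As $\Lambda\to\infty$, this tends to $\max\{\dBC(\mu),(K+M+5)p\}$. Lemma \ref{lem:signal} with $\epsilon\to0$ proves Theorem \ref{th:align}.

\section{Directions for Future Work}

\subsection{Finite Networks}
We have not determined $\delta^\star(\mu)$ exactly for every finite $K$ and $M$. Outside the exact cases of Section III, the factor in \eqref{eq:main} remains, and we do not know whether the exponent $1/3$ can be improved.

\subsection{Coding Across Files}
The bounds $\delta^\star\geq1$ and $\delta^\star\geq K/(M+1)$ hold for any placement. Hence \eqref{eq:limit} remains valid under inter-file coding whenever $\max\{1,\kappa\}\geq(1-\mu)/\mu$. In the other case our converse relies on \eqref{eq:profile}, which general placements can violate. The corresponding question is open even for the shared link.

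\subsection{CSI and Subpacketization}
Our schemes assume time-varying channels and perfect current CSI, and their blocks are exponentially long in the network size. It would be useful to know how much of the gain survives with imperfect CSI or with short files.

\section{Conclusion}

We have determined the minimum NDT of the cache-assisted broadcast-relay network up to a factor that tends to one with the number of RNs, uniformly in the number of UEs and the cache size, and exactly in several wide regimes. Coding within files plays two different roles. It cannot improve the multicast to the RNs, for which the MAN scheme is exactly optimal. A vanishing amount of it, however, lets the RNs serve the UEs almost as if each of them held the whole library, while canceling that multicast. In large networks, the receiver-side and transmitter-side gains of a cache therefore do not compete.

\appendices
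\section{Multiplicative Gap}

We prove the upper bound in \eqref{eq:main}. Write $\lambda=\dLB(\mu)$. By the definition of $\dLB$,
\[
\lambda\geq1,\qquad\dMAN(\mu)\leq\dBC(\mu)\leq\lambda,\qquad K\leq(M+1)\lambda.
\]

\subsection{Gap of the Alignment Scheme}
Theorem \ref{th:align} gives $\delta^\star(\mu)\leq\max\{\lambda,(K+M+5)/M\}\leq\lambda(1+1/M)+1+5/M$. Hence
\begin{equation}\label{eq:gap1}
\frac{\delta^\star(\mu)}\lambda\leq1+\frac6M+\frac1\lambda.
\end{equation}

\subsection{Gap of the Neutralization Scheme}
Suppose that $\omega\triangleq\sqrt{\lambda/M}\leq1/8$. We show that
\begin{equation}\label{eq:gap2}
\frac{\delta^\star(\mu)}\lambda\leq1+5\omega.
\end{equation}
Let $\nu=\lceil3\omega M\rceil$, so that $\nu\leq M$, and let $J=\min\{K,M+1-\nu\}$. Put $x=2(\lambda+1)/\nu$. Since $\lambda+1\leq2\lambda=2\omega^2M$, we have $x\leq4\omega/3\leq1/6$.

The left inequality in \eqref{eq:sandwich}, which also holds at $\mu=0$, gives $\mu M+1\geq(M+1)/(\lambda+1)$. Moreover, $1+M/\nu\leq2(M+1)/\nu$. Therefore
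\[
\Big(\mu-\frac1\nu\Big)M\geq\frac{M+1}{\lambda+1}-1-\frac M\nu\geq\frac{(M+1)(1-x)}{\lambda+1}>0.
\]
As $M+1-J\geq\nu$, Theorem \ref{th:neut} applies. By monotonicity and the right inequality in \eqref{eq:sandwich}, its second term is at most
\[
\dMAN\Big(\mu-\frac1\nu\Big)\leq\frac{\lambda+1}{1-x}-1\leq\lambda\Big(1+\frac{2x}{1-x}\Big)\leq\lambda\Big(1+\frac{16}5\omega\Big).
\]
Its first term $K/J$ equals $1$ if $J=K$. Otherwise $J=M+1-\nu\geq M(1-3\omega)$. Using $1/M\leq\omega^2$ and $\omega\leq1/8$, we then get
\[
\frac KJ\leq\lambda\,\frac{1+\omega^2}{1-3\omega}=\lambda\Big(1+\omega\,\frac{3+\omega}{1-3\omega}\Big)\leq\lambda(1+5\omega).
\]
This proves \eqref{eq:gap2}.

\subsection{Combining the Two Bounds}
Let $y=M^{1/3}$, so that $y>1.7$. If $\lambda<y/4$, then $y>4$ and $\omega<1/(2y)<1/8$. In this case \eqref{eq:gap2} bounds the ratio by $1+5/(2y)$. If $\lambda\geq y/4$, then $1/\lambda\leq\min\{1,4/y\}$, and \eqref{eq:gap1} bounds the ratio by
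\[
1+\frac1y\Big(\frac6{y^2}+\min\{y,4\}\Big).
\]
The bracket is at most $2.1+2.5$ for $y\leq2.5$, and at most $0.96+4$ for $y\geq2.5$. In all cases the ratio is at most $1+5M^{-1/3}$, which proves \eqref{eq:main}.

\end{document}
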